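\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[teo]{Remark}
\newtheorem{ejp}[teo]{Example}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Sol}{Sol}
\newcommand{\sing}{\mathrm{Sing}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\core}{\mathcal C}
\newcommand{\rep}{\mathcal H}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Expansive Flows with Zero Entropy]{Expansive Flows of Three-Manifolds with Zero Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
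We prove that every closed connected three-manifold carries a real-analytic volume-preserving flow with hyperbolic singularities that is expansive, has zero topological entropy and has no periodic orbits. Moreover we show that in dimension four or more every expansive flow has positive entropy per unit of length.
\end{abstract}
\maketitle

\section*{Introduction}

Expansiveness usually forces positive entropy. This holds for homeomorphisms of compact spaces of positive dimension \cite{F,Ka}, and for non-singular flows on compact spaces of dimension greater than one \cite{ACP}. Also, a closed three-manifold with a non-singular expansive flow has fundamental group of exponential growth \cite{P}. Komuro's definition of expansiveness \cite{K}, which is the one used here, allows singularities, and on surfaces it gives a different picture. Artigue \cite{A1} showed that these flows have no periodic orbits and are built from interval exchange maps. Their orbits separate by passing on opposite sides of a saddle.

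Is this peculiar to surfaces? Rego and Roma\~na \cite{RR} ask whether expansive flows with singularities have positive topological entropy in dimension at least three. They prove that this is so for singular suspensions of surface diffeomorphisms, and other partial positive answers are given in \cite{AAR}. Periodic orbits raise a similar question. In \cite{A2} Artigue obtains an expansive flow on $S^3$ with dense periodic orbits from a hyperbolic triangle. He observes that the flow obtained from a Euclidean triangle is expansive exactly when the billiard has no periodic orbit.

Our main result, Theorem \ref{main}, answers both questions in the negative, on every three-manifold and in the analytic category. Given a closed connected three-manifold with an analytic volume, it provides an analytic volume-preserving expansive flow with hyperbolic singularities, zero topological entropy and no periodic orbits. If the manifold is orientable then the flow is ergodic and each regular orbit is dense or a saddle connection. On $S^3$ there is an explicit example with six singularities. In particular, periodic orbits of triangular billiards cannot be deduced from expansiveness alone.

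Positive entropy can sometimes be destroyed by slowing a flow down near a singularity \cite{SYZ}. This is not what happens here: our flows have zero entropy even when time is replaced by length along the orbits. Theorem \ref{high} shows that three is the largest dimension in which this can occur. On a compact metric space of dimension at least four, every expansive flow has positive entropy per unit of length. We do not decide whether its ordinary topological entropy must be positive.

The idea of the construction is the following. We place a link in an irrational flow on the three-torus, make the flow go around it as around an obstacle, and collapse the boundary of the obstacle. This performs a Dehn surgery, and the orbits that miss the link are unchanged. Two nearby orbits separate when the link passes between them. The difficulty is that two saddle connections may begin and end together before this happens, and we exclude this by a Diophantine argument.

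The plan of performing surgery on an irrational flow by inserting plugs is due to G.~Kuperberg \cite{Ku}, who used it to construct non-singular volume-preserving flows with few closed orbits. Plugs with mirror symmetry go back to Wilson \cite{Wi}. A circle carrying two hyperbolic singularities, as in our plug, is used in \cite{A2} to compactify a geodesic flow at a cone point. The separation mechanism is that of \cite{A1}.

\subsection*{Description of the content.}
\par Section 1. We recall the definition of expansive flow and define the entropy per unit of length.
\par Section 2. We describe the surgery and show that the resulting flows have zero entropy and no periodic orbits.
\par Section 3. We give a sufficient condition for these flows to be expansive.
\par Section 4. We prove that almost every direction satisfies this condition.
\par Section 5. We prove the main theorem and give the example on $S^3$.
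\par Section 6. To any expansive flow we associate a non-singular flow on a space of broken orbits, and we show that it is continuum-wise expansive.
\par Section 7. We deduce the result in higher dimensions and show that it is sharp.

\section{Expansive flows}

Let $\phi$ be a continuous flow on a compact metric space $(X,\dist)$. We write $\sing$ for its set of singularities and $\ent(\phi)$ for its topological entropy. A \emph{saddle connection} is a regular orbit that converges to a singularity in both directions of time. Singularities are not counted as periodic orbits.

Let $\rep$ be the set of increasing homeomorphisms of $\R$ that fix $0$. We say that $y$ \emph{$\delta$-follows} $x$, by means of $h\in\rep$, if $\dist(\phi_t(x),\phi_{h(t)}(y))<\delta$ for all $t\in\R$.

\begin{df}[\cite{K}]
The flow is \emph{expansive} if for every $\epsilon>0$ there is $\delta>0$ with the following property. If $y$ $\delta$-follows $x$ by means of $h$, then $\phi_{h(t_0)}(y)=\phi_{t_0+s}(x)$ for some $t_0\in\R$ and $|s|<\epsilon$.
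\end{df}

By \cite[Theorem 1.3]{A1} this is equivalent to the definition used there.

Suppose that $\phi$ is expansive, and let $\delta_0$ correspond to $\epsilon=1$. If $y$ $\delta_0$-follows $x$ then they lie on the same orbit. Hence the open ball of radius $\delta_0$ around a singularity contains no other orbit, and $\sing$ is finite. Put $\eta_0=\min\{\delta_0,1\}/10$ and let $V_\eta$ be the closed $\eta$-neighborhood of $\sing$. By compactness, for every $\eta>0$ there is $T(\eta)\geq1$ such that
\begin{equation}\label{iso}
\phi_{[-T(\eta),T(\eta)]}(x)\subset V_{3\eta_0}\quad\text{implies}\quad x\in V_\eta .
\end{equation}
In particular, a half orbit contained in $V_{3\eta_0}$ converges to a singularity.

\begin{df}
Let $g\colon X\to[0,\infty)$ be continuous and vanish exactly on $\sing$. The \emph{length} of the arc $\phi_{[0,T]}(x)$ is $\int_0^Tg(\phi_t(x))\,dt$. We call $g$ a \emph{gauge} if the supremum of the lengths of the orbit arcs contained in $V_\eta$ tends to $0$ with $\eta$.
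\end{df}

Gauges always exist. By \eqref{iso}, an arc in $V_{3\eta_0}$ spends time at most $2T(\eta)$ outside $V_\eta$, so it suffices that $g\leq 2^{-k}/T(2^{-k-1})$ on $V_{2^{-k}}$ for large $k$. For a $C^1$ vector field with hyperbolic zeros the norm of the field is a gauge, and the length is the Riemannian one.

Given a gauge, parametrize the regular orbits by length. Let $S(\epsilon,T)$ be the largest number of regular orbit arcs $[0,T]\to X$ whose mutual uniform distances exceed $\epsilon$. The \emph{entropy per unit of length} is
\[
\ent_g(\phi)=\lim_{\epsilon\to0}\limsup_{T\to\infty}\frac1T\log S(\epsilon,T).
\]
If there are no singularities and $g=1$, this is $\ent(\phi)$. The notion is used only in Sections \ref{secbroken} and \ref{sechigh}.

Throughout the paper $C$ denotes a positive constant whose value may change from line to line.

\section{Surgery on linear flows}\label{secsurgery}

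Let $\T^3=\R^3/\Z^3$, with coordinates $(x_1,x_2,x_3)$. We treat two cases together.
\begin{itemize}
\item \emph{Orientable case}: $B=\T^3$ and $v=(\alpha,\beta,1)$.
\item \emph{Non-orientable case}: $B=\T^3/\sigma$, where $\sigma(x_1,x_2,x_3)=(x_1,-x_2,x_3+\frac12)$, and $v=(\alpha,\beta,1)$ with $\beta=0$.
\end{itemize}
In both cases $v$ is a constant vector field on the flat manifold $B$. A \emph{line} will be a straight line of $\R^3$ parallel to $v$, and $x_3$ is the \emph{height}.

A link $L\subset B$ is \emph{admissible} if it is analytic, it is nowhere tangent to $v$, and its components preserve orientation. The components then lift to circles in $\T^3$, and $v$ defines a framing of $L$.

\subsection*{The plug}
For $w\in\mathbb C$ write $\rho=|w|^2/2$ and $\theta=\arg w$. On the solid torus
\[
W=\{(w,s)\in\mathbb C\times\R/2\pi\Z:\rho<1\}
\]
consider the analytic vector field $Z_0$ given by
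\[
\dot w=\tfrac12w\cos s,\qquad \dot s=-\sin s .
\]
Its singularities are $p^-=(0,\pi)$ and $p^+=(0,0)$, with eigenvalues $(-\frac12,-\frac12,1)$ and $(\frac12,\frac12,-1)$. The \emph{core} $\{w=0\}$ consists of these two points and two orbits from $p^-$ to $p^+$. Define
\[
r=\rho\sin s,\qquad z=(1+\rho)\cos s .
\]
The curves $\rho=\text{const}$ are nested ellipses in the $(r,z)$-plane. Thus $\Phi=(\theta,r,z)$ is an analytic diffeomorphism from the complement of the core onto $E\setminus S$, where
\[
E=\{(\theta,r,z):r^2+z^2/4<1\},\qquad S=\{r=0,\ |z|\leq1\}.
\]
Let $m_0=|d\theta\,d\rho\,ds|$, which is the Euclidean volume of $W$. A direct computation gives
\begin{equation}\label{plug}
\Phi_*Z_0=(\rho+\sin^2s)\,\partial_z,\qquad \Phi^*|d\theta\,dr\,dz|=(\rho+\sin^2s)\,m_0 .
\end{equation}
So $\theta$ and $r$ are first integrals outside the core. The orbits with $r\neq0$ cross $W$. Those with $r=0$ converge to $p^-$ or come from $p^+$.

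\subsection*{The insertion}
Let $\gamma(\theta)$ be an analytic parametrization of a lift to $\T^3$ of a component of an admissible link $L$, and let $\nu=\gamma'\times v$. The map
\[
(\theta,t,\zeta)\mapsto\gamma(\theta)+t\nu(\theta)+\zeta v
\]
is an embedding for small $t$ and $\zeta$, and its Jacobian $J(\theta,t)$ does not depend on $\zeta$. Use the coordinates $r=\kappa^{-1}\int_0^t|J(\theta,t')|\,dt'$ and $z=\kappa^{-1}\zeta$, with a small $\kappa\in(0,\frac1{10})$. We get an analytic embedding $\iota\colon\overline E\to B$ with constant Jacobian $\kappa^2$, such that $\iota(\theta,0,0)=\gamma(\theta)$ and $\iota_*\partial_z=\kappa v$. We call $\iota(E)$ the \emph{tube} and $\iota(S)$ the \emph{slit} of the component. For small $\kappa$ the closed tubes are disjoint.

Remove the slits from $B$, and for each component glue a copy $W_i$ of $W$ by means of $\iota_i\circ\Phi$. The result is a closed analytic manifold $M_L$. The meridians of $W_i$ are the $\theta$-circles, among which are curves $\gamma_i+\zeta v$. Therefore \emph{$M_L$ is obtained from $B$ by surgery on $L$ with the framing defined by $v$}.

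Let $\core$ be the union of the cores. We identify $M_L\setminus\core$ with the complement of the slits in $B$. By a \emph{volume} we mean a positive density.

\begin{prop}\label{field}
Let $\mu$ be an analytic volume on $M_L$ and put $f=\Leb/\mu$ on $M_L\setminus\core$. Then $f$ is bounded, and $fv$ extends to an analytic vector field $Z$ on $M_L$ that preserves $\mu$. On each $W_i$ it is a positive analytic multiple of $Z_0$. In particular its singularities are hyperbolic.
\end{prop}

\begin{proof}
By \eqref{plug}, on $W_i$ minus its core we have
\[
f=\kappa^2(\rho+\sin^2s)\,\frac{m_0}{\mu},\qquad fv=\kappa\,\frac{m_0}{\mu}\,Z_0 .
\]
The function $m_0/\mu$ is positive and analytic on all of $W_i$. Since $v$ preserves $f\mu=\Leb$, the field $fv$ preserves $\mu$.
\end{proof}

Let $\psi$ be the flow of $Z$. Its orbits outside $\core$ are the arcs that remain of the orbits of $v$ after the slits are removed.

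\begin{prop}\label{dyn}
If $\alpha$ is irrational then $\psi$ has no periodic orbits and $\ent(\psi)=0$. Suppose moreover that $B=\T^3$ and that $1,\alpha,\beta$ are rationally independent. Then each regular orbit is dense or a saddle connection, and the only ergodic probabilities are normalized $\mu$ and the Dirac masses at the singularities.
\end{prop}

\begin{proof}
Neither $v$ nor the cores have periodic orbits, so $\psi$ has none. Let $O$ be the set of points of $B$ whose $v$-orbit misses the slits. Every other regular point converges to a singularity in at least one direction. By Poincar\'e recurrence, an ergodic probability that is not a Dirac mass is carried by $O$.

On $O$, the flow $\psi$ is a special flow over the first return map of $v$ to the torus $\{x_3=0\}$. This map is an isometry, and the roof is bounded away from zero because $f$ is bounded. So the induced measure on the base is finite and has zero entropy. Abramov's formula \cite{Ab} and the variational principle give $\ent(\psi)=0$.

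In the rationally independent case the return map is uniquely ergodic. Hence at most one invariant probability is carried by $O$, and normalized $\mu$ is one of them. Finally, a regular orbit that is not a saddle connection contains a half orbit of $v$, which is dense.
\end{proof}

\section{Separation of orbits}

In this section we compare orbits of $\psi$ with lines. Let $K$ be the compact set obtained from $M_L$ by removing $\{\rho<\frac12\}$ from each $W_i$. Every orbit outside $\core$ meets $K$.

\begin{lemma}\label{track}
For every $\epsilon>0$ there is $\delta>0$ such that, if $y$ $\delta$-follows $x$ by means of $h$, then one of the following holds:
\begin{enumerate}
\item $x,y\in\core$;
\item $x,y\notin\core$, and the curves $\psi_t(x)$ and $\psi_{h(t)}(y)$ in $B$ have lifts $\tilde x,\tilde y$ to $\R^3$ with $|\tilde x(t)-\tilde y(t)|<\epsilon$ for all $t$.
\end{enumerate}
\end{lemma}

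\begin{proof}
Write $x(t)=\psi_t(x)$ and $y(t)=\psi_{h(t)}(y)$. If $\delta<\dist(K,\core)$ then both points are in $\core$ or neither is. Assume the latter. We may take $\epsilon$ smaller than the injectivity radius of $B$, so it suffices to prove that $x(t)$ and $y(t)$ are always $\epsilon$-close in $B$. If $x(t)\in K$, this follows from uniform continuity near $K$.

Otherwise, $t$ lies in a maximal interval $I$ during which $x(\cdot)$ is in the region $\rho<\frac12$ of some $W_i$. This interval has a finite endpoint $t_0$, at which $\rho=\frac12$. During $\overline I$ the curve $y(\cdot)$ stays in the region $\rho\leq\frac34$ of $W_i$. At time $t_0$ the values of $\theta$ and $r$ at the two points are close, and these values are constant during $\overline I$. The values of $z$ are close at all times in $I$, because $z$ is continuous on $W$, core included. All these estimates are uniform as $\delta\to0$. We conclude by the uniform continuity of $\iota_i$.
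\end{proof}

In case (2), each of $\tilde x$ and $\tilde y$ runs along an open interval of a line. We denote by $d$ the distance between the two lines.

A \emph{rod} is a component of $L$ that lifts to a closed geodesic of $\T^3$ with primitive direction $(p,q,0)$. Its \emph{rotation number} is $\omega=q\alpha-p\beta$. Let $G_\omega(n)$ be the length of the largest gap left in $\R/\Z$ by the points $0,\omega,\dots,(n-1)\omega$.

\begin{lemma}\label{cut}
Suppose that $L$ contains two non-parallel rods, with rotation numbers $\omega_1,\omega_2$, and that $\epsilon$ and $\delta$ are small. In case (2) of Lemma \ref{track}, if the height varies by more than $n$ along $\tilde x$, then
\[
d\leq C\max\{G_{\omega_1}(n),G_{\omega_2}(n)\}.
\]
The constant $C$ does not depend on $x,y,n,\epsilon,\delta$.
\end{lemma}

\begin{proof}
For a rod of direction $(p,q,0)$ consider the linear form
\[
\ell=q(x_1-\alpha x_3)-p(x_2-\beta x_3).
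\]
It is constant on lines, and on each lift $R\subset\R^3$ of the rod. In the lifted tube of $R$, the coordinate $r$ is a non-zero multiple of $\ell-\ell(R)$.

We claim that if $\tilde x$ attains the height of $R$, then $\ell(R)$ does not lie strictly between $\ell(\tilde x)$ and $\ell(\tilde y)$. Suppose that it does. Then $\tilde x$ passes within $C\epsilon$ of $R$, so it crosses the tube with a small $r\neq0$. At some time $t_0$ it has $z=0$, and so $|\sin s|=1$ and $\rho=|r|$. The point $\tilde y(t_0)$ is in the same lifted tube. Since $\sin s$ is continuous on $W$, it has the same sign at both points when $\delta$ is small. So $r$ has the same sign at both points, which is a contradiction.

Translation by $k\in\Z^3$ adds $k_3$ to the height of $R$ and adds $qk_1-pk_2-k_3\omega$ to $\ell(R)$. The curve $\tilde x$ attains the heights corresponding to $n$ consecutive values of $k_3$. Thus the claim gives $|\ell(\tilde x)-\ell(\tilde y)|\leq G_\omega(n)$. The forms of the two rods are independent and have common kernel $\R v$, and the lemma follows.
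\end{proof}

This lemma does not suffice when both orbits are saddle connections. Let $\hat L\subset\R^3$ be the preimage of $L$. A \emph{chord} of height $H>0$ is a segment $[P,Q]$ with $P,Q\in\hat L$ and $Q-P=Hv$. A saddle connection outside $\core$, lifted and prolonged by $\kappa v$ at both ends, is a chord.

Since $L$ is embedded and nowhere tangent to $v$, the heights of the chords are bounded away from zero. For the same reason, sufficiently close points $P,P'\in\hat L$ satisfy
\begin{equation}\label{lip}
|P-P'|\leq C\dist(P+\R v,\,P'+\R v).
\end{equation}

\begin{df}
Let $\tau\in(0,1)$. The chords are \emph{$\tau$-separated} if there are $c,\epsilon_1>0$ with the following property. If $[P,Q]$ and $[P',Q']$ are distinct chords, the first of height $H$, and $|P-P'|,|Q-Q'|<\epsilon_1$, then
\[
|P-P'|\geq c(1+H)^{-1+\tau}.
\]
\end{df}

\begin{prop}\label{crit}
Suppose that the chords are $\tau$-separated and that $L$ contains two non-parallel rods with $G_{\omega_i}(n)\leq Cn^{-1+\tau/2}$ for all $n\geq1$. Then $\psi$ is expansive.
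\end{prop}

\begin{proof}
Take $\epsilon$ small, let $\delta$ be as in Lemmas \ref{track} and \ref{cut}, and suppose that $y$ $\delta$-follows $x$. If $x,y\in\core$ then they lie on the same core. If $x$ is singular then $y=x$. If $x$ is regular, the required conclusion holds at the time when $|\sin s|=1$ on its orbit.

Assume now that $x,y\notin\core$. We show that $d=0$. If $\tilde x$ is unbounded, this follows from Lemma \ref{cut} by letting $n\to\infty$. If $\tilde x$ is bounded then so is $\tilde y$, and they determine chords $[P,Q]$ and $[P',Q']$ with $|P-P'|,|Q-Q'|\leq\epsilon$. Suppose that $d>0$. By \eqref{lip} and Lemma \ref{cut},
\[
c(1+H)^{-1+\tau}\leq|P-P'|\leq Cd\leq C(1+H)^{-1+\tau/2}.
\]
So $H$ is bounded independently of $\epsilon$. Then the first inequality contradicts $|P-P'|\leq\epsilon$ when $\epsilon$ is small.

Thus $\tilde x$ and $\tilde y$ lie on the same line. Choose $t_0$ with $\psi_{t_0}(x)\in K$. The segment from $\tilde x(t_0)$ to $\tilde y(t_0)$ has length less than $\epsilon$. So it projects to a fixed neighborhood of $K$ that misses the slits and on which $f$ is bounded away from zero. Hence $\psi_{h(t_0)}(y)=\psi_{t_0+t_1}(x)$ with $|t_1|\leq C\epsilon$.
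\end{proof}

\section{Saddle connections}

Now we show that the chords are separated for almost every direction. Two close chords appear near a tangency between two strands of the link, as seen from the direction $v$. The next lemma estimates the measure of the directions for which this happens. It will be applied with $e=2$ and with $e=1$.

\begin{lemma}\label{dioph}
Let $\Delta$ be an analytic map from a neighborhood of a closed cube $U\subset\R^e$ to $\R^{e+1}$. For $k\in\Z^{e+1}$ and $\xi\in\R^e$ put
\[
\Sol(k,\xi)=\{u\in U:\Delta(u)+k=H(\xi,1)\text{ for some }H>0\}.
\]
There is $\tau\in(0,1)$ such that, for almost every $\xi$:
\begin{enumerate}
\item each set $\Sol(k,\xi)$ is discrete;
\item for all but finitely many $k$, distinct points of $\Sol(k,\xi)$ are at distance greater than $n^{-1+\tau}$, where $n=k_{e+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Delta+k=(D',D_*)\in\R^e\times\R$. Where $D_*>0$ put $F_k=D'/D_*$, so that $\Sol(k,\xi)=F_k^{-1}(\xi)$. Sard's theorem gives (1).

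Define $N(u)\in\R^{e+1}$ by
\[
\langle N(u),y\rangle=\det(\partial_1\Delta(u),\dots,\partial_e\Delta(u),y).
\]
Differentiating $\Delta+k=D_*(F_k,1)$ we obtain
\begin{equation}\label{jac}
\det dF_k=D_*^{-e}\,\langle N,(F_k,1)\rangle .
\end{equation}
If $N\equiv0$ then $\Sol(k,\xi)$ is empty for almost every $\xi$, and we are done. Otherwise there is $b\in(0,1]$ such that
\begin{equation}\label{sub}
\Leb\{u\in U:|N(u)|<\lambda\}\leq C\lambda^b\qquad\text{for all }\lambda>0.
\end{equation}
Indeed, by analyticity, near each point some directional derivative of some order $m\geq1$ of a component of $N$ is bounded away from zero, unless $N$ itself is. The one-variable sublevel estimate then gives the exponent $1/m$ locally.

Choose $\tau>0$ with $(1-\tau)(1+b/2)>1$. Restrict $\xi$ to a bounded set $V$, let $n$ be large, and put $d=n^{-1+\tau}$. Suppose that $k_{e+1}=n$ and that $u,u'\in\Sol(k,\xi)$ satisfy $0<|u-u'|\leq d$. Let $\pi_\xi(y',y_*)=y'-y_*\xi$. Since $\pi_\xi(\Delta(u')-\Delta(u))=0$, Taylor's formula shows that $\pi_\xi\circ d\Delta(u)$ sends a unit vector to a vector of norm at most $Cd$. The determinant of this linear map is $\langle N(u),(\xi,1)\rangle$. Therefore $\xi\in F_k(A_k)$, where
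\[
A_k=\{u\in U:F_k(u)\in V,\ |\langle N(u),(F_k(u),1)\rangle|\leq Cd\}.
\]
As $D_*=n+O(1)$, the area formula and \eqref{jac} give
\begin{equation}\label{area}
\sum_{k_{e+1}=n}\Leb F_k(A_k)\leq Cdn^{-e}\int_U\#\{k:k_{e+1}=n,\ u\in A_k\}\,du .
\end{equation}

For fixed $u$ and $n$, the points $F_k(u)$ form a cubical grid of mesh $1/D_*$. So the integrand is always at most $Cn^e$.

Suppose that $|N(u)|\geq d^{1/2}$, and write $N(u)=(N',N_*)$. If some $\xi\in V$ satisfies $|\langle N',\xi\rangle+N_*|\leq Cd$, then $|N'|\geq d^{1/2}/C$ for large $n$. So all such $\xi$ lie in a slab of width $Cd^{1/2}$. In this case the integrand is at most $Cn^e(d^{1/2}+n^{-1})\leq Cn^ed^{1/2}$.

Using \eqref{sub} with $\lambda=d^{1/2}$, we see that \eqref{area} is at most $Cd^{1+b/2}$. This is summable in $n$. By the Borel--Cantelli lemma, almost every $\xi\in V$ satisfies (2) for all large $n$. For fixed $\xi$, only finitely many $k$ with $k_{e+1}$ below a given bound have $\Sol(k,\xi)\neq\emptyset$. This proves (2).
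\end{proof}

\begin{prop}\label{generic}
Let $L$ be admissible for $v_0$. In the non-orientable case, assume that the restriction of $x_2\colon\T^3\to\R/\Z$ to the preimage $\Lambda\subset\T^3$ of $L$ is a Morse function with distinct critical values. Then there is $\tau\in(0,1)$ such that the chords are $\tau$-separated for almost every $v$ near $v_0$. Here the measure refers to $(\alpha,\beta)$ in the orientable case and to $\alpha$ in the non-orientable case.
\end{prop}

\begin{proof}
Consider two distinct chords $[P,Q]$ and $[P',Q']$ with close endpoints. By \eqref{lip} we have $|Q-Q'|\leq C|P-P'|$.

\emph{Orientable case.} Let $\gamma_i\colon\R\to\R^3$ be lifts of the components. For each pair $i,j$ put $\Delta(\theta_1,\theta_2)=\gamma_i(\theta_2)-\gamma_j(\theta_1)$ on $U=[0,4\pi]^2$, and let $\xi=(\alpha,\beta)$. For one of these finitely many maps, the two chords correspond to distinct points $u,u'$ of the same set $\Sol(k,\xi)$. Moreover
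\begin{equation}\label{uu}
|u-u'|\leq C|P-P'|,\qquad k_{e+1}=H+O(1).
\end{equation}

\emph{Non-orientable case.} We may assume that $\alpha$ is irrational. Then the endpoints of a chord project to a point of
\[
\Gamma=\{(p,q)\in\Lambda\times\Lambda:p\neq q,\ x_2(p)=x_2(q)\}.
\]
The closure $\overline\Gamma$ is a compact analytic submanifold of dimension one. This is clear off the diagonal, where $p$ and $q$ cannot both be critical. It meets the diagonal only at critical points. There, in a local parameter, $x_2(p)-x_2(q)=(p-q)\chi(p,q)$ with $\chi$ analytic and $d\chi\neq0$, and $\overline\Gamma=\{\chi=0\}$.

Cover $\overline\Gamma$ by the interiors of finitely many closed arcs with regular analytic parametrizations. On each arc lift $p(u)$ and $q(u)$ to $\R^3$. The second coordinate of $q(u)-p(u)$ is a constant integer. Let $\Delta(u)\in\R^2$ consist of the other two coordinates, and let $\xi=\alpha$. Again the two chords correspond to distinct points of one set $\Sol(k,\xi)$, and \eqref{uu} holds.

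In both cases, apply Lemma \ref{dioph} to each map $\Delta$ and take the least $\tau$. Together with \eqref{uu}, it gives the required inequality for all but finitely many $k$. For each remaining $k$ the set $\Sol(k,\xi)$ is discrete. It is also compact, because the heights of the chords are bounded away from zero. So it is finite, and it only remains to decrease the constant $c$.
\end{proof}

\begin{obs}\label{gaps}
For almost every $\omega$ and every $\tau>0$ there is $C$ with $G_\omega(n)\leq Cn^{-1+\tau}$ for all $n\geq1$. Indeed, if $q_j\leq n<q_{j+1}$ are consecutive denominators of convergents of $\omega$, then $G_\omega(n)\leq3/q_j$. Also $q_{j+1}\leq Cq_j^{1+\tau}$ for almost every $\omega$, see \cite{Kh}.
\end{obs}

\section{Flows of three-manifolds}

We need two classical results.
\begin{itemize}
\item If two closed connected three-manifolds are both orientable, or both non-orientable, then each is obtained from the other by surgery on a framed link with orientation-preserving components. See \cite{L1,Wa} for the first case and \cite{L2} for the second. (Any Dehn surgery can be replaced by an integral one on a larger link.)
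\item Closed analytic manifolds that are diffeomorphic are analytically diffeomorphic. This follows from the embedding theorem of \cite{M} and analytic approximation.
\end{itemize}

\begin{teo}\label{main}
Let $M$ be a closed connected analytic three-manifold with an analytic volume $\mu$. There is an analytic vector field on $M$ preserving $\mu$ whose flow satisfies:
\begin{enumerate}
\item it is expansive,
\item its singularities are hyperbolic,
\item it has no periodic orbits, and
\item its topological entropy is zero.
\end{enumerate}
If $M$ is orientable then, in addition, each regular orbit is dense or a saddle connection, and normalized $\mu$ is the only ergodic probability that is not supported on a singularity.
\end{teo}

\begin{proof}
Take $B$ orientable if and only if $M$ is, and let $v_0=(0,0,1)$. Consider a rod of direction $(0,1,0)$ at height $0$ and a rod of direction $(1,1,0)$ at height $\frac14$. They are disjoint embedded circles in $B$. Surgery on them, with the framing $v_0$, gives a manifold $B'$ that is orientable if and only if $B$ is. So $M$ is obtained from $B'$ by surgery on a framed link $L'$. After an isotopy $L'$ misses the two new solid tori, and we regard it as a framed link in $B$ disjoint from the rods.

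By general position we may assume that $L'$ is nowhere tangent to $v_0$. Adding a small curl to a component, as seen from the direction $v_0$, changes the framing defined by $v_0$ by $\pm1$, with either sign available. Thus we may assume that this framing is the prescribed one.

Now approximate $L'$ by an analytic link. In the non-orientable case, choose the approximation so that $x_2$ is a Morse function with distinct critical values on its preimage in $\T^3$. This is possible because $\sigma$ changes the sign of the critical values, and generically all the resulting numbers $\pm c$ are distinct in $\R/\Z$. On the rods $x_2$ has no critical points.

Let $L$ be the union of $L'$ and the rods. For $v$ near $v_0$ it is admissible and the framing is unchanged, so $M_L$ is diffeomorphic to $M$. The rotation numbers of the rods are $\alpha$ and $\alpha-\beta$. By Proposition \ref{generic} and Remark \ref{gaps}, almost every such $v$ satisfies the hypotheses of Proposition \ref{crit}. We also require that $\alpha$ is irrational and, in the orientable case, that $1,\alpha,\beta$ are rationally independent.

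Identify $M$ with $M_L$ by an analytic diffeomorphism and take the vector field of Proposition \ref{field}. Propositions \ref{dyn} and \ref{crit} finish the proof.
\end{proof}

\begin{ejp}[The three-sphere]
Let $L\subset\T^3$ consist of the three circles
\[
\{x_2=x_3=0\},\qquad\{x_1=0,\ x_3=\tfrac12\},\qquad\{x_1=x_2=\tfrac12\},
\]
and let $1,\alpha,\beta$ be rationally independent.

Surgery on the first two circles compresses the tori $x_3=0$ and $x_3=\frac12$ to spheres. These cut the manifold into two copies of $S^2\times[0,1]$, because the two slopes have intersection number one. So the result is $S^2\times S^1$. The third circle crosses a sphere fiber once, and hence is isotopic to a factor $S^1$. Any integral surgery on it gives $S^3$. (This is the description of $\T^3$ as surgery on the Borromean rings, read backwards.)

Two non-parallel components of $\hat L$ are joined by at most one chord. Parallel components are joined by none, since $v$ lies in no rational plane. So there are no distinct chords with close endpoints, and the proof of Proposition \ref{crit} only needs $G_\alpha(n),G_\beta(n)\to0$. For every such $v$ we obtain an analytic, ergodic, volume-preserving expansive flow on $S^3$ with six hyperbolic singularities, zero entropy and no periodic orbits.
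\end{ejp}

\section{Broken orbits}\label{secbroken}

From now on $\phi$ is any expansive flow on a compact metric space $X$, and $g$ is a gauge. In this section we realize $\ent_g(\phi)$ as the entropy of a non-singular flow.

Attach to each singularity an oriented circle of length one, which we call a \emph{loop}. Let $\hat X$ be the resulting metric space, and let $V_\eta$ now denote neighborhoods in $\hat X$.

For a regular point $x\in X$, let $c_x$ be its orbit parametrized by length, with $c_x(0)=x$. A half orbit has finite length if and only if it converges to a singularity. In that case we continue $c_x$ by running forever around the loop of that singularity. Thus $c_x\colon\R\to\hat X$.

Let $Y$ be the closure of the set of all time translates of the curves $c_x$, for uniform convergence on compact sets. Let $\Psi$ be the flow of time translations on $Y$. A \emph{piece} is a whole regular orbit of $\phi$, or a loop minus its singularity, parametrized by length. No piece is contained in $V_{3\eta_0}$.

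\begin{lemma}\label{broken}
The space $Y$ is compact and the following hold.
\begin{enumerate}
\item If $c\in Y$ stays in $V_\eta$ during an interval, then that interval has length at most $\lambda(\eta)$, where $\lambda(\eta)\to0$ as $\eta\to0$.
\item For $c\in Y$ the set $c^{-1}(\sing)$ is discrete, and on each complementary interval $c$ runs through a piece.
\item $\Psi$ has no singularities and $\ent(\Psi)=\ent_g(\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An orbit arc of diameter at least $\eta\leq\eta_0$ contains a subarc of diameter at least $\eta/4$ whose distance to $\sing$ is at least $\eta/4$. So its length is bounded below in terms of $\eta$. Hence the curves $c_x$ are equicontinuous and $Y$ is compact.

Property (1) holds for the curves $c_x$ by the definition of gauge, and it passes to limits after doubling $\eta$. In particular $c^{-1}(\sing)$ has empty interior. Away from $\sing$, a limit curve follows the flow or a loop, so it runs through a whole piece on each complementary interval. These intervals have length bounded below, since every piece leaves $V_{3\eta_0}$. This gives (2), and shows that $\Psi$ has no singularities.

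Every orbit arc extends to an element of $Y$, so $\ent_g(\phi)\leq\ent(\Psi)$. Conversely, on $[0,T]$ a translate of $c_x$ consists of an orbit arc, possibly preceded and followed by motion on loops. Up to a given error, there are only polynomially many choices in $T$ for the transition times and the motion on the loops. These translates are dense in $Y$, so $\ent(\Psi)\leq\ent_g(\phi)$.
\end{proof}

Recall that a continuum is a compact connected set. A flow $\Psi$ on a compact metric space $Y$ is \emph{cw-expansive} \cite{ACP} if for every $\epsilon>0$ there is $\delta>0$ with the following property. Suppose that $A\subset Y$ is a continuum, that $c\mapsto h_c\in\rep$ is continuous on $A$, that $h_{c_0}$ is the identity for some $c_0\in A$, and that
\[
\diam\{\Psi_{h_c(t)}(c):c\in A\}<\delta\qquad\text{for all }t\in\R.
\]
Then $A\subset\Psi_{(-\epsilon,\epsilon)}(c_0)$.

\begin{prop}\label{cw}
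The flow $\Psi$ of broken orbits is cw-expansive.
\end{prop}

\begin{proof}
Use a metric on $Y$ such that $\dist(c,c')\geq\dist(c(0),c'(0))$. Given $\epsilon$, choose $\eta\leq\eta_0$ with $\lambda(\eta)<\epsilon/2$. Next choose $s_0<\epsilon/2$ with the following property: if $c\in Y$ and $\dist(c(t),\sing)\geq\eta$, then on $[t-3s_0,t+3s_0]$ the curve $c$ is injective and stays within $\eta/2$ of $c(t)$.

Finally choose $\delta<\min\{\eta/2,s_0\}$ so that the $\delta$-ball around any $x\in X$ with $\dist(x,\sing)\geq\eta$ lies in a flow box whose orbit segments have length at most $s_0$. Flow boxes exist around every regular point \cite{W,BW}.

Let $A$, $h_c$ and $c_0$ be as in the definition. Put $e_c(t)=c(h_c(t))$, so that $e_c(t)$ is always within $\delta$ of $c_0(t)$. Let
\[
G=\{t\in\R:\dist(c_0(t),\sing)\geq\eta\}.
\]
The components of $\R\setminus G$ will be called \emph{gaps}. They have length at most $\lambda(\eta)$.

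\emph{Step 1. For $t\in G$ and $c\in A$ we have $e_c(t)=c_0(t+s_c(t))$ with $|s_c(t)|\leq s_0$.}

This is clear if $c_0(t)$ lies on a loop. Otherwise each $e_c(t)$ is a regular point of $X$. Let $I_c$ be the maximal interval around $t$ on which $e_c$ avoids $\sing$. A finite endpoint of $I_c$ lies in a gap. Label $c$ by the pair of gaps that contain the endpoints of $I_c$, using the symbols $\pm\infty$ for infinite endpoints. There are countably many labels.

Suppose that $c$ and $c'$ have the same label. Between the two gaps, $e_c$ and $e_{c'}$ are $2\delta$-close. From the moment the last gap is entered, both orbits stay within $\eta+\delta$ of the same singularity and converge to it. The same holds in the past with the first gap. So $e_{c'}(t)$ $\delta_0$-follows $e_c(t)$ for the flow $\phi$, and the two points lie on the same orbit.

Hence the continuum $\{e_c(t):c\in A\}$ meets only countably many orbits. It lies in a flow box, and its projection to the cross section is a countable continuum. This projection is therefore a single point, which proves Step 1.

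\emph{Step 2. If a curve of $Y$ joins two non-singular points $q,q'$ inside $V_{3\eta_0}$, then the signed time from $q$ to $q'$ depends only on these points.}

Since no piece lies in $V_{3\eta_0}$, such an arc passes through at most one singularity. Consider two such arcs. If both pass through a singularity and go in the same direction, their times agree. If they do so in opposite directions, or if exactly one of them passes through a singularity, then their union contains the whole piece of $q$. If neither does and the times differ, their union contains a periodic orbit of $\phi$. Each of these last possibilities puts a piece inside $V_{3\eta_0}$.

\emph{Step 3. Conclusion.}

Fix $c\in A$ and put $b(t)=h_c(t)-t-s_c(t)$ for $t\in G$. By Step 1,
\begin{equation}\label{shift}
c(t'+b(t))=c_0(t')
\end{equation}
for all $t'$ in the component of $\R\setminus c_0^{-1}(\sing)$ that contains $t$. If $t'\in G$ is close to $t$, this gives $c_0(h_c(t')-b(t))=c_0(t'+s_c(t'))$. By the injectivity in the choice of $s_0$ we get $b(t')=b(t)$.

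If $t_1<t_2$ are the endpoints of a gap, then both $c$ and $c_0$ join $e_c(t_1)$ to $e_c(t_2)$ inside $V_{2\eta}$. Step 2 gives $b(t_1)=b(t_2)$. Thus $b$ extends to a locally constant function on $\R$, and so it is constant.

Every piece of $c_0$ is met at some time in $G$. So \eqref{shift} shows that $c=\Psi_{-b}(c_0)$. Take $t_1\leq0\leq t_2$ in $G$ with $t_2-t_1\leq\lambda(\eta)$. Since $h_c(t_1)\leq0\leq h_c(t_2)$, we obtain $|b|\leq\lambda(\eta)+s_0<\epsilon$.
\end{proof}

\section{Higher dimensions}\label{sechigh}

We will use \cite[Theorem A]{ACP}: \emph{a cw-expansive flow on a compact metric space of topological dimension greater than one has positive topological entropy.} We also need a standard lemma. For the facts of dimension theory used in this section see \cite{E}.

\begin{lemma}\label{dim}
Let $Q$ be a compact metric space and $F\subset Q$. If $\dim F\leq j$ and $\dim Q\geq j+2$, then $Q\setminus F$ contains a continuum with more than one point.
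\end{lemma}

\begin{proof}
There are $j+2$ pairs of disjoint closed subsets of $Q$ such that any partitions between them have a common point. By the separation theorem, we can successively choose partitions $P_1,\dots,P_{j+1}$ for the first $j+1$ pairs with $\dim(F\cap P_1\cap\dots\cap P_i)\leq j-i$. The compact set $P=P_1\cap\dots\cap P_{j+1}$ misses $F$. If it were totally disconnected, the same theorem would give a partition for the last pair that misses $P$, which is impossible.
\end{proof}

\begin{teo}\label{high}
Let $\phi$ be an expansive flow on a compact metric space $X$, and let $g$ be a gauge. If $\dim X\geq4$ then $\ent_g(\phi)>0$. The same holds if $\dim X=3$ and $\phi$ has only finitely many saddle connections.
\end{teo}

\begin{proof}
The space $X$ is the union of $\sing$ and countably many compact flow boxes. By the sum theorem there is a compact local cross section $\Sigma$ with $\dim\Sigma\geq3$ in the first case, and $\dim\Sigma\geq2$ in the second. Consider the compact sets
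\[
\Sigma_n^\pm=\{x\in\Sigma:\phi_{\pm t}(x)\in V_{\eta_0}\text{ for all }t\geq n\},
\]
and put $\Sigma^\pm=\bigcup_n\Sigma_n^\pm$. Two close points of $\Sigma_n^+\cap\Sigma_m^-$ $\delta_0$-follow each other, so they lie on the same orbit. Hence $\Sigma^+\cap\Sigma^-$ is countable. In the second case it is finite, since each saddle connection meets $\Sigma$ finitely many times.

The restriction of $c_x$ to $[0,\infty)$ depends continuously on $x$ in $\Sigma\setminus\Sigma^+$. It also does so in each $\Sigma_n^+$. Indeed, by \eqref{iso} the convergence to $\sing$ is uniform on this set, so the length of the forward orbit is continuous there. The analogous statements hold in the past. Thus $x\mapsto c_x$ is continuous on each of the sets
\begin{equation}\label{sets}
\Sigma_n^+\setminus\Sigma^-,\qquad\Sigma_n^-\setminus\Sigma^+,\qquad\Sigma\setminus(\Sigma^+\cup\Sigma^-).
\end{equation}
We claim that one of them contains a continuum $A$ with more than one point.

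Consider the first case. If some $\Sigma_n^\pm$ has dimension at least two, apply Lemma \ref{dim} to it and to its countable subset of points on saddle connections. Otherwise $\dim(\Sigma^+\cup\Sigma^-)\leq1$ by the sum theorem, and we apply the lemma to $\Sigma$.

Consider the second case. If some $\Sigma_n^\pm$ has positive dimension, it contains a non-trivial continuum, and this has a non-trivial subcontinuum that avoids the finite set $\Sigma^+\cap\Sigma^-$. Otherwise $\dim(\Sigma^+\cup\Sigma^-)\leq0$, and we apply the lemma to $\Sigma$. This proves the claim.

For small $t_0>0$, the map $(x,t)\mapsto\Psi_t(c_x)$ embeds $A\times[0,t_0]$ in $Y$. So $\dim Y\geq2$. By Lemma \ref{broken}, Proposition \ref{cw} and the theorem quoted above, $\ent_g(\phi)=\ent(\Psi)>0$.
\end{proof}

The next result shows that Theorem \ref{high} is sharp on every closed connected three-manifold.

\begin{prop}\label{sharp}
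The flows constructed in Theorem \ref{main} satisfy $\ent_g(\psi)=0$ for every gauge $g$.
\end{prop}

\begin{proof}
By Lemma \ref{broken} and the variational principle, it suffices to show that each ergodic probability $m$ of $\Psi$ has zero entropy. A curve of $Y$ can lie on loops only during an initial and a final half-line, because this is true of the curves $c_x$. By recurrence, either $m$ is carried by a periodic curve on a loop, or almost every curve has no piece on a loop. We may assume the latter.

Such a curve $c$ is a limit of arbitrarily long orbit arcs outside $\core$. So, outside $\core$, it lifts to a curve that runs monotonically along one line. It passes through two singularities for each slit crossed by that line, and through no others.

Since $\kappa<\frac1{10}$, every segment of a line with height $\frac12$ leaves the tubes. It therefore has a subsegment of definite size that projects into $K$, where $g/f$ is bounded away from zero. So the time that $c$ takes to cover such a segment is bounded below.

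The projection of the line to $\T^3$ is equidistributed in its closure. This closure is $\T^3$ in the orientable case and a torus $x_2=\text{const}$ in the non-orientable case. The slits meet it in a closed null set; in the second case this holds because $x_2$ is a Morse function on $\Lambda$. So the line crosses slits with frequency zero, and hence $c$ passes through singularities with frequency zero.

By the ergodic theorem, $m$-almost every curve avoids $\sing$. It is then an orbit in the set $O$ of the proof of Proposition \ref{dyn}. There $\Psi$ is a special flow over an isometry, with roof bounded away from zero. Abramov's formula shows that $m$ has zero entropy.
\end{proof}

\begin{obs}
By Theorem \ref{high} and Proposition \ref{sharp}, the flows of Theorem \ref{main} have infinitely many saddle connections. So does every expansive flow in dimension three with zero entropy per unit of length. On surfaces, by contrast, there are expansive flows with no saddle connections \cite{A1}.
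\end{obs}

\begin{obs}
Two questions are left open. The first is whether an expansive flow on a closed manifold of dimension at least four must have a periodic orbit, or positive entropy in its original time. The second is whether the flows of Theorem \ref{main} can be chosen transitive on non-orientable manifolds. Ours are not, since $\cos2\pi x_2$ is a first integral outside the cores.
\end{obs}

\begin{thebibliography}{AAR}

\bibitem[Ab]{Ab} L. M. Abramov, \emph{On the entropy of a flow}, Dokl. Akad. Nauk SSSR \textbf{128} (1959), 873--875.

\bibitem[AAR]{AAR} A. Arbieto, A. Artigue and E. Rego, \emph{Rescaled-expansive flows: unstable sets and topological entropy}, arXiv:2107.01708.

\bibitem[ACP]{ACP} A. Arbieto, W. Cordeiro and M. J. Pacifico, \emph{Continuum-wise expansivity and entropy for flows}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 1190--1210; arXiv:1507.01198.

\bibitem[A1]{A1} A. Artigue, \emph{Expansive flows of surfaces}, Discrete Contin. Dyn. Syst. \textbf{33} (2013), 505--525; arXiv:1104.3273.

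\bibitem[A2]{A2} A. Artigue, \emph{Expansive flows of the three-sphere}, Differential Geom. Appl. \textbf{41} (2015), 91--101; arXiv:1207.3116.

\bibitem[BW]{BW} R. Bowen and P. Walters, \emph{Expansive one-parameter flows}, J. Differential Equations \textbf{12} (1972), 180--193.

\bibitem[E]{E} R. Engelking, \emph{Dimension Theory}, North-Holland, 1978.

\bibitem[F]{F} A. Fathi, \emph{Expansiveness, hyperbolicity and Hausdorff dimension}, Comm. Math. Phys. \textbf{126} (1989), 249--262.

\bibitem[Ka]{Ka} H. Kato, \emph{Continuum-wise expansive homeomorphisms}, Canad. J. Math. \textbf{45} (1993), 576--598.

\bibitem[Kh]{Kh} A. Ya. Khinchin, \emph{Continued Fractions}, University of Chicago Press, 1964.

\bibitem[K]{K} M. Komuro, \emph{Expansive properties of Lorenz attractors}, The theory of dynamical systems and its applications to nonlinear problems (Kyoto, 1984), World Scientific, 1984, 4--26.

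\bibitem[Ku]{Ku} G. Kuperberg, \emph{A volume-preserving counterexample to the Seifert conjecture}, Comment. Math. Helv. \textbf{71} (1996), 70--97.

\bibitem[L1]{L1} W. B. R. Lickorish, \emph{A representation of orientable combinatorial 3-manifolds}, Ann. of Math. \textbf{76} (1962), 531--540.

\bibitem[L2]{L2} W. B. R. Lickorish, \emph{Homeomorphisms of non-orientable two-manifolds}, Proc. Cambridge Philos. Soc. \textbf{59} (1963), 307--317.

\bibitem[M]{M} C. B. Morrey, \emph{The analytic embedding of abstract real-analytic manifolds}, Ann. of Math. \textbf{68} (1958), 159--201.

\bibitem[P]{P} M. Paternain, \emph{Expansive flows and the fundamental group}, Bol. Soc. Brasil. Mat. \textbf{24} (1993), 179--199.

\bibitem[RR]{RR} E. Rego and S. Roma\~na, \emph{Entropy of singular suspensions}, arXiv:2402.03132.

\bibitem[SYZ]{SYZ} W. Sun, T. Young and Y. Zhou, \emph{Topological entropies of equivalent smooth flows}, Trans. Amer. Math. Soc. \textbf{361} (2009), 3071--3082.

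\bibitem[Wa]{Wa} A. H. Wallace, \emph{Modifications and cobounding manifolds}, Canad. J. Math. \textbf{12} (1960), 503--528.

\bibitem[W]{W} H. Whitney, \emph{Regular families of curves}, Ann. of Math. \textbf{34} (1933), 244--270.

\bibitem[Wi]{Wi} F. W. Wilson, \emph{On the minimal sets of non-singular vector fields}, Ann. of Math. \textbf{84} (1966), 529--536.

\end{thebibliography}
\end{document}
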